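\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\sX}{{\mathcal{X}}}
\newcommand{\sI}{{\mathcal{I}}}
\newcommand{\cps}[1]{\C\{#1\}}
\newcommand{\averaging}{\mathcal{A}}
\newcommand{\restricted}{\mathcal{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\title{Averaging over Segre varieties and holomorphic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lamel and Lebl showed that a real-analytic function on an irreducible
Segre nondegenerate $n$-dimensional germ in $\C^n$ extends holomorphically
exactly when their averaging operator commutes with taking its first $k$
powers, where $k$ is the Segre multiplicity.  We prove this by averaging
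one Lagrange polynomial, without the theory of symmetric functions.
Their flattening criterion is a special case of the same statement.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns a local extension problem:

\medskip

\emph{How can one tell whether a real-analytic function on a real subvariety
$X \subset \C^n$ agrees on $X$ with a holomorphic function?}

\medskip

On a real-analytic CR submanifold, the tangential Cauchy--Riemann equations
decide the matter.  At a singularity, or at a CR singularity, they need
not suffice.  The basic examples are the surfaces with a complex tangent
considered by Bishop~\cite{Bishop}, to which Moser--Webster~\cite{MW}
attached a pair of involutions.  Extension from CR singular submanifolds
was investigated by Harris~\cite{Harris} and by
Lebl--Noell--Ravisankar~\cite{LNR}.  For $n$-dimensional subvarieties whose
Segre varieties are finite, Lamel--Lebl~\cite{LL} solved the problem by
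averaging over those finite sets.  Our purpose is to simplify the proof of
their theorem.

The precise statements are as follows.  Let $(X,0) \subset (\C^n,0)$ be an
irreducible germ of a real-analytic subvariety of dimension $n$, and let
$\sI \subset \cps{z,\xi}$ be the ideal of all $\varrho$ for which
$\varrho(z,\bar z)$ vanishes on $(X,0)$.  The zero set $(\sX,0)$ of $\sI$
is the \emph{complexification} of $(X,0)$.  We assume that $(X,0)$ is
\emph{Segre nondegenerate}: the origin is an isolated common zero of the
functions $\varrho(z,0)$, $\varrho \in \sI$.  Over a generic small $z$,
the variety $\sX$ then has a fixed number $k$ of points $(z,\xi_j(z))$,
and the \emph{averaging operator} sends $f \in \cps{z,\bar z}$ to the
holomorphic germ $\averaging f(z) = \frac1k \sum_j f(z,\xi_j(z))$.

The main result of \cite{LL}, Theorem 4.4 there, says that $f|_X$ is the
restriction of a holomorphic germ precisely when
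\begin{equation} \label{eq:main}
\averaging(f^\ell) = (\averaging f)^\ell, \qquad \ell = 1,\ldots,k.
\end{equation}
Two further theorems of \cite{LL} concern the restriction $\restricted$ of
$\averaging$ to $\cps{\bar z}$.  A holomorphic germ $f$ is real on $X$
precisely when
\begin{equation} \label{eq:flat}
\restricted(\bar f^\ell) = f^\ell, \qquad \ell = 1,\ldots,k,
\end{equation}
and $\restricted$ determines $(X,0)$.

In \cite{LL}, the operator is constructed from holomorphic maps into
symmetric powers of $\C^n$.  A binomial expansion turns \eqref{eq:main}
into the vanishing of the averages of $(f-\averaging f)^\ell$.  These are
fed into a separate equality criterion \cite[Proposition 4.3]{LL}, which
rests on the consequence of Newton's identities that $k$ power sums
determine an unordered $k$-tuple.  That argument is already short, but all
of these steps can be dropped.  By linearity, \eqref{eq:main} tells us the
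average of every polynomial in $f$ of degree at most $k$.  On each fiber,
one such polynomial is the indicator function of the set where
$f = \averaging f$, and its average comes out to be $1$.

The operator, the three theorems, and the description of holomorphic
functions as those constant on the fibers are due to Lamel and Lebl.
Finding the mass of an atom by integrating a Lagrange polynomial is a
classical device in quadrature and in moment problems; see, for instance,
Curto--Fialkow~\cite{CF}.  Our contribution is its use here.  No result of
\cite{LL} is assumed.

The note is arranged as follows.  In \S\ref{sec:prelim}, we collect the
standard geometry needed to define $\averaging$.  In
\S\ref{sec:averaging}, we prove the main theorem.  In
\S\ref{sec:flattening}, we treat the two theorems on $\restricted$, and in
\S\ref{sec:examples}, we look at two examples.

\section{Preliminaries} \label{sec:prelim}

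Throughout, $(X,0)$ is as in the introduction.  Apart from the Riemann
extension theorem, we quote two textbook facts.  Both are also used in
\cite{LL} to define $k$ and $\averaging$.

\begin{enumerate}[(A)]
\item The complexification of an irreducible real-analytic germ of real
dimension $n$ is irreducible of complex dimension $n$, so its small
representatives have pure dimension $n$.  See Cartan~\cite{Cartan} or
\cite[Chapter V]{Narasimhan}.
\item Let $\Delta, \Delta' \subset \C^n$ be polydiscs, and let
$V \subset \Delta \times \Delta'$ be a nonempty closed complex subvariety
of pure dimension $n$ whose projection to $\Delta$ is proper.  Then there
is a complex subvariety $D \subsetneq \Delta$ such that the part of $V$
over $\Delta \setminus D$ is dense in $V$ and is a finite, locally
biholomorphic covering of $\Delta \setminus D$.
See \cite[\S3.7]{Chirka}.
\end{enumerate}

\begin{prop} \label{prop:sheets}
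There are polydiscs $\Delta, \Delta' \subset \C^n$ centered at $0$, a
representative $\sX \subset \Delta \times \Delta'$, a complex subvariety
$D \subsetneq \Delta$, and an integer $k \geq 1$ with these properties.
\begin{enumerate}[\rm i)]
\item Locally over $\Delta \setminus D$, the variety $\sX$ consists of $k$
disjoint holomorphic graphs $\xi = \xi_j(z)$, and
$\max_j |\xi_j(z)| \to 0$ as $z \to 0$.
\item For $g \in \cps{z,\xi}$, the function $g(z,\bar z)$ vanishes on
$(X,0)$ if and only if $g(z,\xi_j(z)) = 0$ for all $j$ and all small
$z \notin D$.
\end{enumerate}
\end{prop}

\begin{proof}
The ideal $\sI$ is preserved by
$\varrho(z,\xi) \mapsto \overline{\varrho(\bar\xi,\bar z)}$, so Segre
nondegeneracy makes the origin an isolated point of $\sX \cap \{z=0\}$.
Choose $\Delta'$ so small that a pure $n$-dimensional representative $\sX$
is defined near $\{0\} \times \overline{\Delta'}$ and meets this set only
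at the origin.  By compactness, the points of $\sX$ in
$\{z\} \times \overline{\Delta'}$ tend to the origin as $z \to 0$.  For
small $\Delta$, therefore, $\sX$ misses $\Delta \times \partial\Delta'$,
and $\sX \cap (\Delta \times \Delta')$ projects properly to $\Delta$.
Now (B) gives i).

If $g(z,\bar z)$ vanishes on $(X,0)$, then $g \in \sI$, so $g$ vanishes on
$(\sX,0)$, and hence at $(z,\xi_j(z))$ for small $z \notin D$.  Conversely,
if $g$ vanishes at these points, it vanishes on $(\sX,0)$ by the density
in (B), and $\sX$ contains $(z,\bar z)$ for every small $z \in X$.
\end{proof}

\section{The averaging operator} \label{sec:averaging}

\begin{defn}[\cite{LL}]
The number $k$ is the \emph{Segre multiplicity} of $(X,0)$.  For
$f \in \cps{z,\bar z}$ and small $z \notin D$, put
\begin{equation*}
\averaging f(z) = \frac1k \sum_{j=1}^k f\bigl(z,\xi_j(z)\bigr).
\end{equation*}
\end{defn}

The sum does not depend on the numbering of the graphs, and it is
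holomorphic and bounded.  By the Riemann extension theorem it defines a
germ $\averaging f \in \cps{z}$.  We can now prove the main theorem.

\begin{thm} \label{thm:main}
Let $(X,0) \subset (\C^n,0)$ be an irreducible, Segre nondegenerate,
$n$-dimensional real-analytic germ with Segre multiplicity $k$.  For
$f \in \cps{z,\bar z}$ and $h \in \cps{z}$,
\begin{equation} \label{eq:equiv}
f|_X = h|_X
\quad \Longleftrightarrow \quad
\averaging(f^\ell) = h^\ell \ \text{ for } \ell = 1,\ldots,k.
\end{equation}
In particular, $f|_X$ is the restriction of a holomorphic germ if and only
if $\averaging(f^\ell) = (\averaging f)^\ell$ for $\ell = 1,\ldots,k$.
\end{thm}

\begin{proof}
For small $z \notin D$, write $a_j = f(z,\xi_j(z))$ and $c = h(z)$.  By
Proposition~\ref{prop:sheets}, $f|_X = h|_X$ means that
$a_1 = \cdots = a_k = c$ for all such $z$.  In that case
$\averaging(f^\ell) = h^\ell$ for every $\ell$.

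Conversely, the right side of \eqref{eq:equiv} says that
\begin{equation} \label{eq:test}
\frac1k \sum_{j=1}^k P(a_j) = P(c)
\end{equation}
for $P(t) = t,\ldots,t^k$.  This also holds for $P = 1$, and hence for
every polynomial of degree at most $k$.  Take
\begin{equation*}
P(t) = \prod_{j \,:\, a_j \neq c} \frac{t-a_j}{c-a_j},
\end{equation*}
an empty product being $1$.  Then $P(c) = 1$, while $P(a_j) = 0$ whenever
$a_j \neq c$.  So \eqref{eq:test} says that the proportion of indices $j$
with $a_j = c$ is $1$, which proves \eqref{eq:equiv}.

The last assertion follows, since the case $\ell = 1$ of \eqref{eq:equiv}
leaves $h = \averaging f$ as the only possible extension.
\end{proof}

The proof gives slightly more than was stated.  Irreducibility served only
to make $\sX$ pure dimensional.  Also, repeated factors of $P$ may be
omitted, so if $f$ takes at most $d$ values on each generic fiber, the
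identities with $\ell \leq d$ are enough.

\section{Flattening and the restricted operator} \label{sec:flattening}

Recall that $\restricted = \averaging|_{\cps{\bar z}}$.  For
$f \in \cps{z}$, let $\bar f \in \cps{\bar z}$ be its complex conjugate.
The flattening criterion \cite[Theorem 5.1]{LL} needs no further
computation.

\begin{thm}
Let $(X,0)$ be as in Theorem~\ref{thm:main}.  A germ $f \in \cps{z}$ is
real-valued on $(X,0)$ if and only if \eqref{eq:flat} holds.
\end{thm}

\begin{proof}
Apply \eqref{eq:equiv} with $(\bar f, f)$ in place of $(f,h)$.
\end{proof}

For completeness, we also prove \cite[Theorem 5.2]{LL}, on which nothing
above depends.  Here two arbitrary fibers must be compared, and the idea is
the same as in \cite{LL}.  We express it through the classical generating
function for power sums \cite[\S I.2]{Macdonald}, which spares us the
construction of defining equations.

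\begin{thm}
Let $(X_1,0)$ and $(X_2,0)$ be as in Theorem~\ref{thm:main}, both with
Segre multiplicity $k$, and with restricted operators $\restricted_1$ and
$\restricted_2$.  If
$\restricted_1 \bar z^\beta = \restricted_2 \bar z^\beta$ for
$|\beta| \leq k$, then $(X_1,0) = (X_2,0)$.
\end{thm}

\begin{proof}
Let $D_1, D_2$ be the exceptional sets from Proposition~\ref{prop:sheets}.
Fix a small $z \notin D_1 \cup D_2$, denote the two fibers by
$\xi_1,\ldots,\xi_k$ and $\eta_1,\ldots,\eta_k$, and for $u \in \C^n$ put
\begin{equation*}
F(u) = \prod_{j=1}^k (1 - u \cdot \xi_j), \qquad
G(u) = \prod_{j=1}^k (1 - u \cdot \eta_j).
\end{equation*}
Near $u = 0$ we have
$\log F(u) = -\sum_{\ell \geq 1} \frac1\ell \sum_j (u \cdot \xi_j)^\ell$,
and similarly for $G$.  By hypothesis the two logarithms agree through
degree $k$.  Then so do $F$ and $G$, which have degree at most $k$, and
thus $F = G$.  Comparing linear factors, the two fibers have the same
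nonzero points.  Each has $k$ points, so the fibers coincide.

By Proposition~\ref{prop:sheets}, and by continuity along the graphs, the
same real-analytic germs vanish on $(X_1,0)$ and on $(X_2,0)$.  Hence these
germs of varieties are equal.
\end{proof}

\section{Examples} \label{sec:examples}

Both examples are among the surfaces considered in \cite{LL}.  We use
coordinates $(z,w)$ on $\C^2$, and write $(\zeta,\omega)$ for the
complexified $(\bar z,\bar w)$.

\begin{example}
For the Bishop surface $w = z\bar z + \lambda(z^2+\bar z^2)$ with
$\lambda > 0$, the complexification is
$w = \omega = z\zeta + \lambda(z^2+\zeta^2)$.  Thus $k = 2$, and the two
points of a fiber are exchanged by the Moser--Webster involution
$\zeta \mapsto -\zeta - z/\lambda$.  In the notation of the proof of
Theorem~\ref{thm:main},
\begin{equation*}
\averaging(f^2) - (\averaging f)^2 = \tfrac14 (a_1-a_2)^2,
\end{equation*}
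so \eqref{eq:main} expresses the invariance of $f$ under this involution.
\end{example}

\begin{example}
The surface $w = \bar z^k$, $k \geq 2$, has complexification
$w = \zeta^k$, $\omega = z^k$, and Segre multiplicity $k$.  Summing over
the $k$th roots of $w$ gives $\averaging(\bar z^\ell) = 0$ for
$1 \leq \ell < k$ and $\averaging(\bar z^k) = w$.  The function $\bar z$
therefore satisfies every identity in \eqref{eq:main} except the last, and
it does not extend.  So the range of $\ell$ in Theorem~\ref{thm:main}
cannot be shortened in general.
\end{example}

\end{document}
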